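# Local Douglas formulas of arbitrary order, with applications to algebras and invariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the higher order local Douglas formula of Ghara, Gupta and Reza, as an exact identity, in two directions. The first allows an arbitrary radial weight. The second allows real order, real multiplicity and any base point of the closed unit ball of $\mathbb C^d$. We then settle two problems left open in their paper: we determine which higher order Dirichlet-type spaces are algebras, and we prove that all their nonzero shift-invariant subspaces have the codimension one property.

## 1. Known results and new results

Let $dA$ and $d\sigma$ be normalized area measure on $\mathbb D$ and normalized arc length on $\mathbb T$. Write $f_k$ for the Taylor coefficients of $f$. Let $\mathcal D_\alpha$ be the space with norm $\|f\|_\alpha^2=\sum(k+1)^\alpha|f_k|^2$. Put $P_\lambda(z)=(1-|z|^2)/|z-\lambda|^2$ and $P_\mu=\int_{\mathbb T}P_\lambda\,d\mu(\lambda)$.

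The main theorem of [GGR] says that, for $n\in\mathbb N$ and $\lambda\in\mathbb T$,

$$\frac1{n!(n-1)!}\int_{\mathbb D}|f^{(n)}|^2P_\lambda\,(1-|z|^2)^{n-1}dA=\sum_k\binom{k}{n-1}|g_k|^2. \tag{1}$$

More precisely, the left side is finite exactly when $f=\eta+(z-\lambda)g$ with $\eta\in\mathbb C$ and $g\in\mathcal D_{n-1}$. In that case (1) holds, and $f\to\eta$ in oricyclic regions at $\lambda$.

The closest other results known to me are these.

* The case $n=1$ is due to Richter and Sundberg [RS1], and for interior points to Aleman [A].
* Łanucha, Michalska, Nowak and Sołtysiak [LMNS] treat $f=p+(z-\lambda)^mg$ with $\lambda\in\mathbb T$, $\deg p<m$ and $g\in H^2$.
* Kujur and Reza [KR] treat integer orders with poly-superharmonic weights, using a higher order Littlewood–Paley formula.
* The preprints [X1, X2] extend the first order theory in other directions: to further weights on the disc, and to superharmonic weights on the ball.

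### Arbitrary radial weights

Let $\omega$ be a finite positive rotation-invariant measure on $\mathbb D$ that is not compactly supported. Fix $n\ge1$ and put

$$\omega_k=\int|z|^{2k}d\omega,\qquad \beta_0=\frac1{\omega_0},\qquad \beta_k=\frac1{\omega_k}-\frac1{\omega_{k-1}},\qquad \partial_\omega f=\sum_{k\ge0}\frac{f_{k+n}}{\omega_k}z^k .$$

Up to normalization and a shift of index, $\partial_\omega$ is the fractional derivative of Peláez and de la Rosa [PR].

**Theorem A.** Let $\lambda\in\mathbb T$ and $N(g)=\sum_{k\ge0}\beta_k|g_{k+n-1}|^2$.

1. A holomorphic $f$ satisfies $\int|\partial_\omega f|^2P_\lambda\,d\omega<\infty$ if and only if $f=\eta+(z-\lambda)g$ with $\eta\in\mathbb C$ and $N(g)<\infty$. This representation is unique, and
$$\int_{\mathbb D}|\partial_\omega f|^2P_\lambda\,d\omega=N(g).$$
2. Let $z_j\to\lambda$ with $z_j\in\mathbb D$. Then $f(z_j)\to\eta$ for every such $f$ if and only if
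$$\sup_j\,|z_j-\lambda|^2\sum_k\frac{|z_j|^{2k}}{\beta_k}<\infty .$$
3. Let $Tf=\sum m_kf_{k+n}z^k$ with $m_0\ne0$. Suppose there are numbers $\gamma_k$ such that $\int|T((z-\lambda)g)|^2P_\lambda\,d\omega=\sum\gamma_k|g_k|^2$ for all polynomials $g$. Then $T$ is a constant multiple of $\partial_\omega$.

For $d\omega=s(1-|z|^2)^{s-1}dA$ we have $1/\omega_k=\binom{k+s}{k}$ and $\beta_k=\binom{k+s-1}{k}$. This gives a formula of every real order $s>0$, with $g\in\mathcal D_{s-1}$.

When $s=n$ we have $\partial_\omega f=f^{(n)}/n!$, and we recover (1). Part 2 shows that oricyclic regions are optimal only for $n=1$. For $n=2$ the optimal regions are $|z-\lambda|^2\log\frac e{1-|z|}\le C$, and for $n\ge3$ no restriction is needed.

### All points, multiplicities and dimensions

Let $\mathbb B$ be the unit ball of $\mathbb C^d$, with normalized volume $dV$. For $s>0$ let $H_s$ be the Hilbert space with reproducing kernel $\kappa^s_w(z)=(1-\langle z,w\rangle)^{-s}$. Let $t>0$ satisfy $c:=s+2t-d>0$. For $a\in\overline{\mathbb B}$ define $W_a=W_a^{s,t}$ and $I_a$ by

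$$W_a(z)=\frac{\Gamma(s+t)^2}{d!\,\Gamma(s)\Gamma(c)}\,\frac{(1-|z|^2)^{c-1}}{|1-\langle z,a\rangle|^{2t}}\;{}_2F_1\!\left(t,t;c;\frac{(1-|a|^2)(1-|z|^2)}{|1-\langle z,a\rangle|^2}\right),$$

$$I_aF(z)=\frac1{B(s,t)}\int_0^1u^{s-1}(1-u)^{t-1}F(a+u(z-a))\,du .$$

Let $A^2(W_a)$ be the space of holomorphic functions in $L^2(W_a\,dV)$.

**Theorem B.** The map $I_a$ is unitary from $A^2(W_a)$ onto $H_s$.

The operator $I_a$ generalizes the difference quotient. Take $s=1$ and an integer $t=m\ge d/2$. Then the functions $g_\gamma=I_a\partial^\gamma f/\gamma!$ are the coefficients in Taylor's integral remainder $\sum_{|\gamma|=m}(z-a)^\gamma g_\gamma$. Theorem B computes their Drury–Arveson norms exactly. On the disc it gives the following.

**Corollary.** Let $n,m\ge1$ be integers and $a\in\overline{\mathbb D}$. Then $f^{(n+m-1)}\in A^2(W_a^{n,m})$ if and only if $f=p+(z-a)^mg$, where $p$ is a polynomial of degree less than $m$ and $g\in\mathcal D_{n-1}$. In that case

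$$\frac1{(n+m-1)!^2}\int_{\mathbb D}|f^{(n+m-1)}|^2\,W_a^{n,m}\,dA=\sum_k\binom k{n-1}|g_k|^2 .$$

For $|a|=1$, the case $m=1$ is (1) and the case $n=1$ is in [LMNS]. The case $m=1$, $|a|<1$ belongs to the setting of [A, KR], and I claim no novelty for it. The boundary case of Theorem B is related, through the Cayley transform, to the Paley–Wiener isometries of [AMPS].

### Two open problems

Let $\lambda\in\overline{\mathbb D}$. If $f=\eta+(z-\lambda)g$ with $g\in H^2$, write $f(\lambda)=\eta$ and $L_\lambda f=g$. For $\lambda\in\mathbb T$, the value $\eta$ is the radial limit of $f$. If there is no such representation, set $\|L_\lambda f\|_\alpha=\infty$.

Fix real orders $1\le s_1<\dots<s_q$ and nonzero finite positive measures $\mu_1,\dots,\mu_q$ on $\overline{\mathbb D}$. Let $\mathcal H$ be the space of $f\in H^2$ with

$$\|f\|^2=|f(0)|^2+\sum_{j=1}^q\int\|L_\lambda f\|_{s_j-1}^2\,d\mu_j(\lambda)<\infty .$$

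Integer orders and measures on $\mathbb T$ give the spaces $\mathcal H_{\mu,n}$ and $\mathcal H_{\boldsymbol\mu}$ of [GGR], with equivalent norms (see Section 4). Put

$$\Omega(z)=\sum_{j=1}^q(1-|z|)^{3-s_j}\int\frac{d\mu_j(\lambda)}{|1-\bar\lambda z|^2}.$$

**Theorem C.** The space $\mathcal H\cap H^\infty$ is an algebra. The reproducing kernel $K$ of $\mathcal H$ satisfies

$$K(\rho\zeta,\rho\zeta)\asymp1+\int_0^\rho\frac{dr}{\Omega(r\zeta)}\qquad(0\le\rho<1,\ \zeta\in\mathbb T).$$

The space $\mathcal H$ is an algebra if and only if these integrals are uniformly bounded. In particular, for $\mu\neq0$ on $\mathbb T$,

$$\mathcal H_{\mu,2}\text{ is an algebra}\iff\sup_{\zeta\in\mathbb T}\int_0^1\frac{dr}{P_\mu(r\zeta)}<\infty .$$

This answers [GGR, Question 3.8]. It also replaces $\mathrm{Mult}(\mathcal D_{n-1})$ by $H^\infty$ in [GGR, Theorem 1.2]. In order one, the kernel estimate is due to [EEK] for harmonic weights and to [BEEH] for superharmonic weights.

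**Theorem D.** Let $M\ne\{0\}$ be a closed subspace of $\mathcal H$ with $zM\subset M$.

1. $\dim\big(M\ominus(z-w)M\big)=1$ for every $w\in\mathbb D$.
2. If $s_q\le2$, $f\in M$, $\varphi\in H^\infty$ and $\varphi f\in\mathcal H$, then $\varphi f\in M$.

In order one, part 1 is due to [RS2, A]. In [GGR] it is proved for top order at least three, and for order two when $\mu_2$ is finitely supported or the space is an algebra. The general case of order two was left open. Part 2 removes the multiplier hypothesis from [GGR, Theorem 3.10] in order two.

## 2. Proof of Theorem A

By rotation, assume $\lambda=1$. The moments $\omega_k$ decrease strictly to $0$. Since $\omega$ is not compactly supported, $\omega_k^{1/k}\to1$ and $(\omega_k-\omega_{k+1})^{1/k}\to1$. Hence $\beta_k^{1/k}\to1$, and $\sum\beta_k=\infty$.

Let $\mathcal A$ be the space of holomorphic functions in $L^2(P_1\,d\omega)$. Writing $F=(1-z)S$, we have

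$$\|F\|_{\mathcal A}^2=\int|S|^2(1-|z|^2)\,d\omega=\sum_k(\omega_k-\omega_{k+1})|S_k|^2 .$$

So $\mathcal A$ is complete, its coefficient functionals are continuous, and polynomials are dense in it.

From $P_1(re^{i\theta})=\sum_{l\in\mathbb Z}r^{|l|}e^{il\theta}$ we get $\langle z^j,z^k\rangle_{\mathcal A}=\omega_{\max(j,k)}$. Thus the functions $e_k=z^k/\omega_k$ satisfy

$$\langle e_j,e_k\rangle_{\mathcal A}=1/\omega_{\min(j,k)}.$$

Consequently the differences $u_k=e_k-e_{k-1}$, with $e_{-1}=0$, form an orthogonal basis of $\mathcal A$, and $\|u_k\|_{\mathcal A}^2=\beta_k$.

**Part 1.** For every holomorphic $g$ we have, coefficientwise,

$$\partial_\omega\big(\eta+(z-1)g\big)=\sum_{k\ge0}g_{k+n-1}u_k .$$

This proves the identity whenever $N(g)<\infty$.

Conversely, suppose $\partial_\omega f=\sum c_ku_k\in\mathcal A$. Then $\tilde g=\sum c_kz^{k+n-1}$ has $N(\tilde g)<\infty$, so it is holomorphic in $\mathbb D$. The function $f-(z-1)\tilde g$ is annihilated by $\partial_\omega$, so it is a polynomial of degree less than $n$. Dividing it by $z-1$ with remainder gives the representation. Uniqueness holds because $N(1/(1-z))=\sum\beta_k=\infty$.

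**Part 2.** The first $n-1$ coefficients of $g$ do not affect the limit. Consider the Hilbert space of functions $g=O(z^{n-1})$ with $N(g)<\infty$. On it, the functional $g\mapsto(z_j-1)g(z_j)$ has squared norm

$$|z_j|^{2n-2}|z_j-1|^2\sum_k|z_j|^{2k}/\beta_k .$$

These functionals tend to zero on polynomials. By the Banach–Steinhaus theorem, they tend to zero on the whole space exactly when their norms are bounded.

**Part 3.** Polarize the assumed identity and apply it to $z^{n-1}$ and $z^{k+n-1}$, with $k\ge1$. This shows that $m_kz^k-m_{k-1}z^{k-1}$ is orthogonal to $1$ in $\mathcal A$. That is, $m_k\omega_k=m_{k-1}\omega_{k-1}$. ∎

## 3. Proof of Theorem B

We compare reproducing kernels, following Sarason's approach to the classical formula [S].

**Step 1: a Gram identity.** We claim that for $w,y\in\mathbb B$,

$$\int\kappa_w^{s+t}\,\overline{\kappa_y^{s+t}}\,W_a\,dV=(1-\langle y,w\rangle)^{-s}(1-\langle a,w\rangle)^{-t}(1-\langle y,a\rangle)^{-t}. \tag{2}$$

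We use Gauss's sum ${}_2F_1(t,t;b;1)=\Gamma(b)\Gamma(b-2t)/\Gamma(b-t)^2$, valid for $b>2t$. We also use that the spherical mean of $\langle\zeta,w\rangle^k\langle y,\zeta\rangle^k$ is $k!\langle y,w\rangle^k/(d)_k$.

*The case $a=0$.* Termwise integration gives

$$\int_0^1x^{k+d-1}(1-x)^{c-1}\,{}_2F_1(t,t;c;1-x)\,dx=B(k+d,c)\;{}_2F_1(t,t;c+k+d;1).$$

By Gauss's sum,

$$\int|z|^{2k}W_0\,dV=\frac{(d)_k(s)_k}{(s+t)_k^2}.$$

Expanding the kernels, the left side of (2) equals $\sum_k\frac{(s)_k}{k!}\langle y,w\rangle^k$, as required.

*The case $|a|<1$.* Let $\phi$ be the involutive automorphism of $\mathbb B$ exchanging $0$ and $a$. Put $\delta=1-|a|^2$ and $\chi(x)=1-\langle x,a\rangle$. The real Jacobian of $\phi$ is $(\delta/|\chi|^2)^{d+1}$, and

$$1-\langle\phi(x),\phi(y)\rangle=\frac{\delta\,(1-\langle x,y\rangle)}{\chi(x)\overline{\chi(y)}} .$$

Under the substitution $z=\phi(x)$ we therefore have

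$$W_a(z)\,dV(z)=\frac{\delta^s\,W_0(x)\,dV(x)}{|\chi(x)|^{2(s+t)}},\qquad \kappa_w^{s+t}(z)=\frac{\chi(x)^{s+t}}{\overline{\chi(w)}^{\,s+t}}\,\kappa^{s+t}_{\phi(w)}(x). \tag{3}$$

By the case $a=0$, the left side of (2) is

$$\delta^s\,\overline{\chi(w)}^{\,-s-t}\chi(y)^{-s-t}\big(1-\langle\phi(y),\phi(w)\rangle\big)^{-s}.$$

This equals the right side of (2).

*The case $|a|=1$.* The hypergeometric factor in $W_a$ is now $1$. Expanding in a power series,

$$\int\frac{(1-|z|^2)^{c-1}}{|1-\langle z,a\rangle|^{2t}}\,dV=\frac{d!\,\Gamma(c)}{\Gamma(c+d)}\,{}_2F_1(t,t;c+d;1)=\frac{d!\,\Gamma(c)\Gamma(s)}{\Gamma(s+t)^2}.$$

So $\int W_a\,dV=1$. For $r<1$, (2) with $w=y=0$ gives $\int W_{ra}\,dV=1$. Since $W_{ra}\to W_a$ pointwise as $r\to1$, Scheffé's lemma gives convergence in $L^1$. Hence (2) passes to the limit.

**Step 2: a unitary operator.** The space $A^2(W_a)$ is a Hilbert space with locally bounded point evaluations, in which the ball algebra is dense. For $|a|<1$, this follows by using (3) to transfer to the radial weight $W_0$. For $|a|=1$, the space is $(1-\langle z,a\rangle)^t$ times the Bergman space with weight $(1-|z|^2)^{c-1}$.

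By (2), the rule

$$U\kappa_w^s=(1-\langle a,w\rangle)^t\,\kappa_w^{s+t}$$

extends to an isometry $U:H_s\to A^2(W_a)$. The uniformly closed span of the functions $\kappa_w^{s+t}$ contains all monomials, as one sees by differentiating in $\bar w$ at $0$. So $U$ is onto.

**Step 3: the inverse.** For fixed $z$, the functional $F\mapsto I_aF(z)$ is bounded on $A^2(W_a)$. This is clear when $|a|<1$. When $|a|=1$, the standard Bergman estimate gives

$$|F(x)|\lesssim\|F\|\,|1-\langle x,a\rangle|^t(1-|x|)^{-t-s/2}.$$

At $x=a+u(z-a)$ we have $|1-\langle x,a\rangle|\le2u$ and $1-|x|\ge u(1-|z|)$. Hence $|F(x)|\le C_z\|F\|u^{-s/2}$, which suffices.

For $\operatorname{Re}X,\operatorname{Re}Y>0$, the beta integral gives

$$\frac1{B(s,t)}\int_0^1\frac{u^{s-1}(1-u)^{t-1}}{(uX+(1-u)Y)^{s+t}}\,du=X^{-s}Y^{-t}.$$

Taking $X=1-\langle z,w\rangle$ and $Y=1-\langle a,w\rangle$ shows that $I_aU\kappa^s_w=\kappa_w^s$. By density, $I_a=U^{-1}$. ∎

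**Proof of the Corollary.** Take $d=1$, $s=n$, $t=m$, and let $R=(z-a)\,d/dz$. Since $(l+R)\kappa_w^l=l(1-a\bar w)\kappa_w^{l+1}$, we have

$$(n)_m\,U=\prod_{l=n}^{n+m-1}(l+R)$$

on kernels, and by continuity on $H_n$. Iterating $((z-a)h)^{(l)}=(l+R)h^{(l-1)}$ gives, for $g\in\mathcal D_{n-1}$,

$$\big((z-a)^mg\big)^{(n+m-1)}=(n)_m\,U\big(g^{(n-1)}\big).$$

Also $\|g^{(n-1)}\|_{H_n}^2=(n-1)!^2\sum_k\binom k{n-1}|g_k|^2$. This proves the identity.

Conversely, let $f^{(n+m-1)}\in A^2(W_a)$. Since $U$ is onto, $f-(z-a)^m\tilde g$ is a polynomial for some $\tilde g\in\mathcal D_{n-1}$. Divide this polynomial by $(z-a)^m$ with remainder. ∎

## 4. Elementary properties of $\mathcal H$

From now on, implied constants depend only on the orders $s_j$ and the total masses of the $\mu_j$. We write $\kappa_w=\kappa_w^1$.

**(a) Completeness and comparison with [GGR].** If $g=L_\lambda f$, then $f_k=g_{k-1}-\lambda g_k$ for $k\ge1$. So $\mathcal H$ embeds continuously in $\mathcal D_{s_q-1}$.

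For a Cauchy sequence in $\mathcal H$, the difference quotients converge in each $L^2(\mu_j;\mathcal D_{s_j-1})$. Passing to an almost everywhere convergent subsequence identifies the limit with the difference quotient of the limit function. Thus $\mathcal H$ is a reproducing kernel Hilbert space.

The same recursion bounds $g_0,\dots,g_{n-2}$ in terms of $|g_{n-1}|$ and $\|f\|_0$. So, for $\lambda\in\mathbb T$, the quantity $|f(0)|^2+\|L_\lambda f\|_{n-1}^2$ is comparable to $\|f\|_0^2$ plus the left side of (1). Integrating in $\lambda$ gives the identification with the spaces of [GGR].

**(b) Products.** We have

$$L_\lambda(hf)=h\,L_\lambda f+f(\lambda)\,L_\lambda h,\qquad |f(\lambda)|\le|f(0)|+\|L_\lambda f\|_0 . \tag{4}$$

Taking $h=z^k$ shows that the multiplier norm of $z^k$ grows at most polynomially in $k$. Hence $\kappa_w$ is a multiplier for $w\in\mathbb D$, and $\kappa_wM\subset M$ for every closed invariant subspace $M$.

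**(c) Difference quotients.** For $w\in\mathbb D$ and $g=L_\lambda f$,

$$L_wf=g(w)+(z-\lambda)L_wg=g+(w-\lambda)L_wg. \tag{5}$$

In particular $L_\lambda L_w=L_wL_\lambda$. Since $L_0$ is a contraction on $\mathcal D_\alpha$ for $\alpha\ge0$, we get $\|L_0^kf\|^2\le|f_k|^2+\|f\|^2\lesssim\|f\|^2$. So $w\mapsto L_wf=\sum_k w^kL_0^{k+1}f$ is holomorphic from $\mathbb D$ into $\mathcal H$.

**(d) Polynomials are dense.** On $\mathcal D_\alpha$ we have $\|L_w\|\le1/(1-|w|)$. So (5) gives $\|L_{r\lambda}f\|_\alpha\le2\|L_\lambda f\|_\alpha$ for $0<r<1$. Since $L_\lambda[f(r\,\cdot)](z)=r(L_{r\lambda}f)(rz)$, the dilates of $f$ are bounded in $\mathcal H$, and so converge weakly to $f$. By (b), the Taylor series of each dilate converges in $\mathcal H$.

## 5. Proof of Theorem C

Suppose first that $s_q>2$. For $\alpha>1$, the space $\mathcal D_\alpha$ embeds in $H^\infty$ and multiplies $\mathcal D_\beta$ into itself for $0\le\beta\le\alpha$ [T]. By (a) and (4), $\mathcal H$ is an algebra and $K(z,z)\asymp1$. Also $\Omega(z)\gtrsim(1-|z|)^{3-s_q}$, so the integrals are bounded. This proves the theorem in this case.

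From now on assume $s_q\le2$.

**Bounded functions form an algebra.** By polarization, it suffices to prove

$$\|L_\lambda(f^2)\|_\alpha\lesssim\|f\|_\infty\|L_\lambda f\|_\alpha\qquad(0\le\alpha\le1,\ \lambda\in\overline{\mathbb D}). \tag{6}$$

Let $[\,\cdot\,]$ denote the norm of $L^2((1-|z|)^{1-\alpha}dA)$. Computing with Taylor coefficients gives, for holomorphic $h$,

$$\|h\|_\alpha\asymp|h(0)|+[h'],\qquad[h]\asymp|h(0)|+[(1-|z|)h'] .$$

Put $F=f-f(\lambda)=(z-\lambda)g$, so that $\|F\|_\infty\le2\|f\|_\infty$. Using the Schwarz–Pick lemma when $|\lambda|<1$, we have

$$|g(z)|\le\frac{\|F\|_\infty}{|1-\bar\lambda z|}\le\frac{\|F\|_\infty}{1-|z|}.$$

Therefore

$$[g^2]\lesssim|g(0)|^2+[(1-|z|)gg']\lesssim\|f\|_\infty\|g\|_\alpha .$$

Since $(Fg)'=g^2+2Fg'$, it follows that $\|Fg\|_\alpha\lesssim\|f\|_\infty\|g\|_\alpha$. Finally $L_\lambda(f^2)=2f(\lambda)g+Fg$, which proves (6).

**Two inequalities on a radius.** For $p>0$ we have the Hilbert-type inequality

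$$\int_0^1\!\!\int_0^1\frac{|\psi(r)\psi(r')|}{(1-rr')^p}\,dr\,dr'\le\frac4p\int_0^1|\psi(r)|^2(1-r)^{1-p}\,dr . \tag{7}$$

To see this, put $x=1-r$ and $y=1-r'$, so that $1-rr'\ge\max(x,y)$. Then apply Schur's test, with test function $x^{-1/2}$, to the kernel $(xy)^{(p-1)/2}\max(x,y)^{-p}$.

The left side of (7) dominates $\|\int\psi(r)\kappa_r^p\,dr\|_{H_p}^2$, and $H_p=\mathcal D_{1-p}$ with equivalent norms. Duality therefore gives

$$\int_0^1|h(r)|^2(1-r)^{p-1}dr\le C_p\|h\|_{1-p}^2 . \tag{8}$$

For the kernel estimate, rotate so that $\zeta=1$, and put $J=\int_0^\rho dr/\Omega(r)$.

**Upper bound.** Let $s=s_j$ and $g=L_\lambda f$. Then $f''=(z-\lambda)g''+2g'$. Both $|z-\lambda|$ and $1-|z|$ are at most $|1-\bar\lambda z|$. So (8), with $p=6-s$ and $p=4-s$, gives

$$\int_0^1\frac{|f''(r)|^2(1-r)^{5-s}}{|1-\bar\lambda r|^2}\,dr\lesssim\int_0^1\Big(|g''|^2(1-r)^{5-s}+|g'|^2(1-r)^{3-s}\Big)dr\lesssim\|g\|_{s-1}^2 .$$

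Integrating against $\mu_j$ and summing over $j$, we get $\int_0^1|f''|^2(1-r)^2\Omega\,dr\lesssim\|f\|^2$. By Taylor's formula and the Cauchy–Schwarz inequality,

$$|f(\rho)|\le|f_0|+|f_1|+\int_0^\rho(1-r)|f''(r)|\,dr\lesssim(1+J)^{1/2}\|f\| .$$

Thus $K(\rho,\rho)\lesssim1+J$.

**Lower bound.** Take

$$f(z)=\int_0^\rho\frac{1-r}{1-rz}\,\frac{dr}{\Omega(r)} .$$

Then $f(\rho)\ge J/2$. Since $\Omega(r)\gtrsim(1-r)^2$, the Cauchy–Schwarz inequality gives $|f(0)|^2\lesssim J$. Moreover,

$$L_\lambda f=\int_0^\rho\frac{r(1-r)}{(1-r\lambda)\,\Omega(r)}\,\kappa_r\,dr,\qquad 0<\langle\kappa_r,\kappa_{r'}\rangle_{s-1}\lesssim(1-rr')^{-s}.$$

By (7) with $p=s$,

$$\|L_\lambda f\|_{s-1}^2\lesssim\int_0^\rho\frac{(1-r)^{3-s}}{|1-r\lambda|^2}\,\frac{dr}{\Omega(r)^2}.$$

Integrating and summing gives $\|f\|^2\lesssim J$. Hence $K(\rho,\rho)\gtrsim J$. Also $K(\rho,\rho)\ge1$, because $\|1\|=1$.

**Conclusion.** If $\mathcal H$ is an algebra, its elements are multipliers and hence bounded. Conversely, if $\mathcal H\subset H^\infty$, then $\mathcal H$ is an algebra by (6). By uniform boundedness, $\mathcal H\subset H^\infty$ is equivalent to $\sup_zK(z,z)<\infty$. For $\mathcal H_{\mu,2}$ we have $\Omega\asymp P_\mu$. ∎

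**Examples.**

* Let $d\mu=|1-\zeta|^\gamma d\sigma$ with $\gamma\ge0$. Then $\mathcal H_{\mu,2}$ is an algebra exactly when $\gamma<1$. Indeed, $P_\mu(r\zeta)\gtrsim(1-r)^\gamma$ always, while $P_\mu(r)\lesssim(1-r)\log\frac e{1-r}$ when $\gamma\ge1$.
* A purely atomic measure can give an algebra. Let $\sigma_k$ be the uniform probability measure on the $2^k$-th roots of unity, and let $\mu=\sum_{k\ge1}k^{-2}\sigma_k$. Then $P_\mu(r\zeta)\gtrsim k^{-2}$ when $1-r\asymp2^{-k}$, so the criterion holds.

## 6. Proof of Theorem D

The use of Green's formula below is inspired by the pseudocontinuation arguments of [RS3, ARR]. In order two there is an additional term with a logarithmic loss. We control it by choosing the radii suitably.

Put $b_w=(1-|w|^2)\kappa_w$, and let $M_p(r,\cdot)$ denote the usual integral means.

**Lemma.** Suppose $s_q\le2$, and let $\ell$ be a bounded linear functional on $\mathcal H$. Put $E_f(w)=\ell(b_wL_wf)$. There are radii $r_i\uparrow1$ such that $M_1(r_i,E_f)\to0$ for every $f\in\mathcal H$.

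*Proof.* Write $\ell=\langle\cdot,u\rangle$. For given $j$ and $\lambda$, put $\alpha=s_j-1\in[0,1]$, $g=L_\lambda f$ and $v=L_\lambda u$. By (4) and (5),

$$E_f(w)=(1-|w|^2)(L_0f)(w)\,\overline{u(0)}+\sum_j\int\big(X(w)+Y(w)\big)\,d\mu_j(\lambda),$$

where

$$X(w)=\langle b_wL_wg,v\rangle_\alpha,\qquad Y(w)=g(w)\,\langle L_\lambda b_w,v\rangle_\alpha .$$

The means of the first term tend to zero, since $L_0f\in H^2$. Note that $\|g\|_\alpha\|v\|_\alpha$ is $\mu_j$-integrable as a function of $\lambda$. Put

$$G(z)=\sum_k(k+1)^\alpha v_kz^{k+1}.$$

*The term $X$.* First let $g$ and $v$ be polynomials. For $z\in\mathbb T$, the function $zb_w(z)/(z-w)$ is the Poisson kernel at $w$. So Green's formula gives

$$X(w)=\int_{\mathbb T}\frac{1-|w|^2}{|z-w|^2}\,(g-g(w))\,\overline G\,d\sigma=\int_{\mathbb D}g'\,\overline{G'}\,\log\left|\frac{1-\bar wz}{z-w}\right|^2dA .$$

Let $\Lambda(z)=\log|z|^{-2}$. The mean of the logarithm over $|w|=r$ is $\min(\Lambda(z),\Lambda(r))$. Hence

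$$M_1(r,X)\le\int|g'G'|\,\min(\Lambda,\Lambda(r))\,dA .$$

This tends to zero as $r\to1$. Since $\int|z|^{2k}\Lambda^\gamma dA=\Gamma(\gamma+1)(k+1)^{-\gamma-1}$, we also have

$$M_1(r,X)\le\Big(\int|g'|^2\Lambda^{1-\alpha}dA\Big)^{1/2}\Big(\int|G'|^2\Lambda^{1+\alpha}dA\Big)^{1/2}\lesssim\|g\|_\alpha\|v\|_\alpha .$$

For fixed $r$, the value $X(w)$ depends continuously on $g,v\in\mathcal D_\alpha$, uniformly on $|w|=r$. So the uniform bound extends to all $g,v\in\mathcal D_\alpha$. By density, so does the convergence to zero. Dominated convergence now gives $\int M_1(r,X)\,d\mu_j\to0$ as $r\to1$.

*The term $Y$.* Direct computation gives

$$Y(w)=g(w)\,\overline{G(w)}\,\frac{1-|w|^2}{1-\bar w\lambda}.$$

Since $\int|1-r\bar\zeta\lambda|^{-2}d\sigma(\zeta)\le(1-r^2)^{-1}$, we get

$$M_1(r,Y)^2\le(1-r^2)\,M_\infty(r,g)^2\,M_2(r,G)^2 . \tag{9}$$

Suppose $\alpha<1$. The Taylor coefficients give

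$$(1-r)^{1-\alpha}M_\infty(r,g)^2\lesssim\|g\|_\alpha^2,\qquad(1-r)^\alpha M_2(r,G)^2\lesssim\|v\|_\alpha^2 .$$

The first expression tends to zero as $r\to1$, by density of polynomials. Dominated convergence gives $\int M_1(r,Y)\,d\mu_j\to0$.

Suppose $\alpha=1$, which can happen only for $j=q$. Now $M_\infty(r,g)^2\le\|g\|_1^2\log\frac e{1-r}$. Put $m(r)=\int M_2(r,G)^2\,d\mu_q$; this function depends only on $\ell$. By (9) and the Cauchy–Schwarz inequality,

$$\Big(\int M_1(r,Y)\,d\mu_q\Big)^2\le2\|f\|^2\,m(r)\,(1-r)\log\frac e{1-r}.$$

On the other hand,

$$\int_0^1m(r)\,dr=\int\sum_k\frac{(k+1)^2|v_k|^2}{2k+3}\,d\mu_q\le\|u\|^2 .$$

The reciprocal of $(1-r)\log\frac e{1-r}$ is not integrable near $1$. Therefore

$$\liminf_{r\to1}\,m(r)\,(1-r)\log\frac e{1-r}=0 .$$

Choose $r_i$ along which this lower limit is attained. If $s_q<2$, any sequence $r_i\uparrow1$ works. ∎

**Proof of part 1.** We first show that

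$$h(w)L_wf-f(w)L_wh\in M\qquad(f,h\in M,\ w\in\mathbb D). \tag{10}$$

If $s_q>2$, then $\mathcal H$ is an algebra in which polynomials are dense, so $M$ is an ideal. The function in (10) equals $hL_wf-fL_wh$, so it lies in $M$.

Now let $s_q\le2$, and let $\ell$ annihilate $M$. The function $C_f(w)=\ell(L_wf)$ is holomorphic by (c). Since $(b_w-1)/(z-w)=\bar w\kappa_w$, every $f\in\mathcal H$ satisfies

$$E_f(w)=C_f(w)+\bar w\,\ell(\kappa_wf)-f(w)\,\bar w\,\ell(\kappa_w). \tag{11}$$

For $f\in M$ the middle term vanishes, by (b). So for $f,h\in M$ the holomorphic function $\Psi=hC_f-fC_h$ equals $hE_f-fE_h$. By Hölder's inequality and the Lemma,

$$\int_{\mathbb T}|\Psi(r_i\zeta)|^{2/3}d\sigma\le\big(\|h\|_0M_1(r_i,E_f)\big)^{2/3}+\big(\|f\|_0M_1(r_i,E_h)\big)^{2/3}\longrightarrow0 .$$

These means are nondecreasing in the radius, so $\Psi\equiv0$. As $\ell$ was arbitrary, (10) follows.

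Fix $w_0\in\mathbb D$, and choose $h\in M$ with the least order of vanishing at $w_0$. For $f\in M$, the quotient $f/h$ is holomorphic near $w_0$. Call its value there $\tau$. Dividing (10) by $h(w)$ and letting $w\to w_0$ gives $L_{w_0}(f-\tau h)\in M$. Since $f-\tau h$ vanishes at $w_0$, we conclude that

$$M=\mathbb Ch+(z-w_0)M .$$

Every function in the closure of $(z-w_0)M$ vanishes at $w_0$ to higher order than $h$. So the codimension is exactly one.

**Proof of part 2.** Put $h=\varphi f\in\mathcal H$, and let $\ell$ annihilate $M$. By (11),

$$E_h(w)-\varphi(w)E_f(w)=(C_h-\varphi C_f)(w)+\sum_{k\ge0}\bar w^{k+1}\ell(z^kh).$$

Set $w=r_i\zeta$, multiply by $\zeta$ and integrate over $\mathbb T$. The holomorphic term contributes nothing, so

$$r_i\,|\ell(h)|\le M_1(r_i,E_h)+\|\varphi\|_\infty M_1(r_i,E_f)\longrightarrow0 .$$

Hence $\ell(h)=0$ for every such $\ell$, and $h\in M$. ∎
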